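\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\UH}{U_{\mathrm H}}
\newcommand{\estr}{\widetilde r}
\newcommand{\estc}{\widetilde c}
\newcommand{\Hist}{\mathcal H}
\newcommand{\Obs}{\mathcal I}

\title{A Short Proof of the Guarantees for Dynamic Budget Throttling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Throttling keeps an advertiser within her budget by letting her skip some auctions and bid truthfully in the others.
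For repeated second-price auctions, Chen et al.\ showed that their OGD-CB algorithm has $O(\sqrt{T\log T})$ regret with stochastic values and the optimal asymptotic competitive ratio with adversarial values.
Both results hold whether the competing bid is revealed in every round or only in the rounds she enters.
We prove all four guarantees, for the same algorithm, by one short argument.
It needs no lower bound on how often the advertiser enters, no separate analysis of adversarial values, and no random stopping time.
It gives the same explicit bound under both kinds of feedback.
We also give short proofs of the two results showing that these guarantees are essentially the best possible.
\end{abstract}

\section{Introduction}

An advertiser on an online platform takes part in a long stream of auctions and pays for all of them out of one budget.
One way to make the budget last is \emph{throttling}: her bids are left as they are, and she is withheld from some of the auctions.
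The method is used in search and social advertising \citep{karande,agarwal}.

\citet{chen} studied throttling in $T$ second-price auctions whose highest competing bids are drawn independently from an unknown distribution.
Their algorithm, OGD-CB, estimates the reward and the cost of each auction optimistically.
It enters when the reward covers the cost at the current price of budget, and it adjusts that price by gradient descent.
Their main result is that this algorithm is nearly optimal for stochastic values and asymptotically optimal for adversarial values, under full or partial feedback.

To our knowledge, theirs is the only analysis of OGD-CB.
It consists of a four-step argument for stochastic values, a five-step argument for adversarial values, and an induction that carries both over to partial feedback.
This paper replaces the three by a single proof.

\subsection{Our Contributions and Techniques}

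\paragraph{One theorem for the four settings.}
Let each round have its own value distribution, and let the benchmark be the best policy that keeps to the average budget $\rho$ in expectation in every round.
We show that OGD-CB comes within $O(\sqrt{T\log T})$ of this benchmark with probability at least $1-1/T$ (Theorem~\ref{thm:main}).
Theorems 4.1, 4.6, 4.9 and 4.11 of \citet{chen} follow at once.\footnote{Statement numbers refer to the arXiv version of that paper.}
Three observations keep the proof short, and Table~\ref{tab:compare} lists what they save.

First, \emph{the entering frequency does not matter}.
Under partial feedback, Chen et al.\ show that the advertiser enters a constant fraction of every initial segment of rounds, by an induction over the excursions of the price from zero.
They need this because they add up the confidence widths of all rounds.
But if even the optimistic estimates say that an auction is not worth its price, skipping it is no mistake.
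Only the widths of entered rounds count, and each entered round supplies a new sample.

Second, \emph{adversarial values are a special case}.
Identical distributions turn our benchmark into the usual fluid optimum.
Point masses give an arbitrary value sequence.
There the benchmark is at least the reward of entering each auction with probability $\rho/\bar v$, where $\bar v$ is the largest value, and this probability is the optimal competitive ratio.

Third, \emph{one deterministic round suffices}.
We switch off the stopping rule and examine the run at a round fixed in advance, shortly before $T$.
Telescoping the price shows that the budget has lasted until then.
Telescoping its square shows that the revenue is large.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & \citet{chen} & This paper\\
\midrule
Separate argument for adversarial values & yes & no\\
Lower bound on the entering frequency & yes & no\\
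Sums up to a random stopping time & yes & no\\
Extra factor in the bound under partial feedback & yes & no\\
Failure probability & $4/T$ & $1/T$\\
\bottomrule
\end{tabular}
\caption{The two analyses of OGD-CB.}
\label{tab:compare}
\end{table}

\paragraph{Matching bounds.}
Chen et al.\ also show that regret $\Omega(\sqrt T)$ is unavoidable and that the ratio $\rho/\bar v$ cannot be improved.
We keep their hard instances and shorten both proofs (Section~\ref{sec:bounds}).
A symmetry between reward and cost replaces their binomial sums, and the pigeonhole principle replaces Yao's principle.
The main proof does not use these results.

\subsection{Related Work}

The tools we use are standard.
Our contribution is to show how few of them this theorem needs.

The model, the algorithm and the guarantees are those of \citet{chen}.
Lemmas~\ref{lem:estimates} and~\ref{lem:price} below are versions of their estimation and price lemmas, which we prove in full.
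The telescoping bound on spending also appears in their proof.

Pricing a budget by dual descent was analyzed for auctions by \citet{bg}.
\citet{blm} treat general allocation problems under stochastic and adversarial inputs, and our use of weak duality follows them.
The telescoping of the squared price is the calculation of \citet{zinkevich} with comparison point zero.
It is also the drift calculation of \citet{neely}, which \citet{liu} combine with optimistic estimates.
Our benchmark is an analog, for a uniform spending plan, of the dynamic benchmark of \citet{stradi}, who attain it when rewards and costs are seen before acting.
\citet{braverman} study benchmarks that follow a spending plan only approximately.

Charging estimation error only to the actions played is the usual principle behind upper confidence bounds \citep{auer}.
It is applied to contextual bandits with knapsacks by \citet{ad} and by \citet{ls}, who sum the widths over non-null actions as we do.
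The closest analysis outside throttling is that of \citet{chzhen}, who combine optimistic estimates with projected dual gradient steps.
They allow several signed constraints and assume i.i.d.\ contexts.
Their algorithm tightens the budget and tunes its step size in phases, and their proof controls the multipliers through an optimal dual solution and Bernstein's inequality.
Their result covers neither OGD-CB nor adversarial values.
With one budget and the option to abstain, a deterministic bound on the price does the work of that machinery.

\section{Model}

\paragraph{Basic settings.}
A buyer faces $T\ge2$ second-price auctions with a budget $B=\rho T$.
In round $t$ she has a value $v_t\in[0,\bar v]$, and the highest competing bid is $p_t\in[0,\bar v]$.
The bids $p_t$ are i.i.d.\ from an unknown distribution $G$ and independent of the values.
We also write $G$ for its distribution function.
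The average budget $\rho\in(0,\bar v]$ is a constant.

We measure money in units of $\bar v$, so that $\bar v=1$.
This does not change the decisions of OGD-CB.
To restore the units, replace $\rho$ by $\rho/\bar v$ and multiply every revenue bound by $\bar v$.

After seeing $v_t$, the buyer chooses whether to enter ($x_t=1$) or not ($x_t=0$).
She earns $x_tr_t$ and pays $x_tc_t$, where
\[
r_t\coloneqq(v_t-p_t)^+,\qquad c_t\coloneqq p_t\mathbf 1[v_t\ge p_t].
\]
The expected reward and cost at value $v$ are
\[
r(v)\coloneqq\E_{p\sim G}[(v-p)^+],\qquad c(v)\coloneqq\E_{p\sim G}\big[p\mathbf 1[v\ge p]\big].
\]
All four quantities lie in $[0,1]$.

\paragraph{Information structure.}
With \emph{full feedback} the buyer learns $p_t$ after every round.
With \emph{partial feedback} she learns it only if $x_t=1$.
We write $\Hist_t\coloneqq(v_\tau,p_\tau)_{\tau<t}$ for everything that precedes round $t$, whether or not she has seen it.

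\paragraph{The throttling strategy.}
A strategy chooses $x_t$ from $v_t$, the buyer's past observations and possibly private randomness.
Its total payment may never exceed $B$.
Its total reward, or \emph{revenue}, is denoted by $U$.

\subsection{Value Model and Benchmark}

For a value distribution $F$, define the one-round fluid optimum
\[
\opt(F)\coloneqq\sup_{\pi:[0,1]\to[0,1]}\Big\{\E_{v\sim F}[\pi(v)r(v)]\;:\;\E_{v\sim F}[\pi(v)c(v)]\le\rho\Big\}\in[0,1].
\]

\paragraph{Stochastic values and regret.}
Here the values are i.i.d.\ from an unknown $F$.
The benchmark is $\OPT\coloneqq T\cdot\opt(F)$, and the regret is $\Reg\coloneqq\OPT-U$.

\paragraph{Adversarial values and asymptotic competitive ratio.}
Here $\bm v\in[0,1]^T$ is an arbitrary sequence, and the benchmark is the hindsight optimum
\[
\UH\coloneqq\max\Big\{\sum_{t}y_tr_t\;:\;\bm y\in\{0,1\}^T,\ \sum_ty_tc_t\le B\Big\}.
\]
A strategy is \emph{asymptotically $\mu$-competitive} if
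\[
\liminf_{T\to\infty}\ \inf_{\bm v,G}\ \frac1T\,\E[U-\mu\UH]\ge0 .
\]

\section{Bounds and Impossibility Results}\label{sec:bounds}

We begin with the limits on what any strategy can achieve.
They are Theorems 3.1 and 3.2 of \citet{chen}, and they hold under either kind of feedback.
The proofs are in Appendix~\ref{app:bounds}.

\begin{theorem}\label{thm:lower}
Let $\rho=1/2$, let every value be $1$, and let $G$ be uniform on $\{1/3,2/3\}$.
For every $T$, every throttling strategy has $\E[\Reg]\ge\sqrt T/21$.
\end{theorem}

In this instance the expected revenue equals the expected payment.
The expected regret is therefore the expected unspent budget, which is of order at least $\sqrt T$ even if the buyer enters whenever she can.

\begin{theorem}\label{thm:ratio}
For $\mu>\rho$, no throttling strategy is asymptotically $\mu$-competitive.
\end{theorem}

Here the rewards grow geometrically from one block of rounds to the next.
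Some block receives at most an equal share of the budget, and the adversary offers nothing of value after that block.

\section{The OGD-CB Algorithm and Performance}\label{sec:algorithm}

This section proves the main theorem and derives the guarantees for both value models.
Throughout,
\[
\Lambda\coloneqq1/\rho\ge1,\qquad L\coloneqq\ln(2T^2),\qquad K\coloneqq\sqrt{2TL}\ge2,\qquad
\Delta\coloneqq14\Lambda K+3\Lambda^2\sqrt T .
\]

\subsection{The Algorithm}

Algorithm~\ref{alg} is OGD-CB.
\citet{chen} treat round $1$ separately by setting $x_1=1$ and $\lambda_2=0$.
Our choice of $\estr_1$ and $\estc_1$ produces exactly this, and $\epsilon_1$ is used only in the analysis.
No payment exceeds $1$, so the algorithm respects any budget $B\ge1$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$\rho$, $T$.}
$\Obs_1\gets\emptyset$, \ $\lambda_1\gets0$\;
\For{$t\gets1$ \KwTo $T$}{
  Observe $v_t$ and let $n_t\gets|\Obs_t|$\;
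  \eIf{$t=1$}{
    $\epsilon_1\gets1/2$, \ $\estr_1\gets1$, \ $\estc_1\gets0$\;
  }{
    $\epsilon_t\gets\sqrt{L/(2n_t)}$\;
    $\estr_t\gets\frac1{n_t}\sum_{\tau\in\Obs_t}(v_t-p_\tau)^++\epsilon_tv_t$\;
    $\estc_t\gets\frac1{n_t}\sum_{\tau\in\Obs_t}p_\tau\mathbf 1[v_t\ge p_\tau]-2\epsilon_tv_t$\;
  }
  $x_t\gets\mathbf 1[\estr_t\ge\lambda_t\estc_t]$\;
  $\lambda_{t+1}\gets\big(\lambda_t+(x_t\estc_t-\rho)/\sqrt t\,\big)^+$\;
  $\Obs_{t+1}\gets\Obs_t\cup\{t\}$ if $p_t$ is observed, and $\Obs_{t+1}\gets\Obs_t$ otherwise\;
  Stop if $B-\sum_{\tau\le t}x_\tau c_\tau<1$\label{line:stop}\;
}
\caption{OGD-CB \citep{chen}}
\label{alg}
\end{algorithm}

We analyze the \emph{free run}, which is Algorithm~\ref{alg} with Line~\ref{line:stop} deleted.
From now on $x_t$, $\lambda_t$, $n_t$, $\epsilon_t$, $\estr_t$ and $\estc_t$ refer to the free run, so they are defined in all $T$ rounds.
Only $U$ refers to the actual algorithm, which agrees with the free run until it stops.

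\subsection{Independent Values with Full or Partial Information Feedback}

\begin{theorem}\label{thm:main}
Let $v_1,\dots,v_T$ be independent, with arbitrary distributions $F_1,\dots,F_T$ on $[0,1]$.
Under full or partial feedback, with probability at least $1-1/T$, OGD-CB earns
\[
U\ \ge\ \sum_{t=1}^T\opt(F_t)-\Delta .
\]
Consequently $\E[U]\ge\sum_{t=1}^T\opt(F_t)-\Delta-1$.
\end{theorem}

We quote two concentration inequalities and nothing else.
\begin{itemize}
\item \emph{Dvoretzky--Kiefer--Wolfowitz} \citep{massart}.
If $\widehat G$ is the empirical distribution function of $n$ i.i.d.\ samples from $G$, then
$\Pr[\sup_u|\widehat G(u)-G(u)|>\epsilon]\le2e^{-2n\epsilon^2}$ for all $\epsilon>0$.
\item \emph{Azuma--Hoeffding} \citep{hoeffding,azuma}.
Let each $Y_t$ be a function of $\Hist_{t+1}$ with values in a fixed interval of length $\ell$.
Then $\Pr\big[\sum_{t\le s}(Y_t-\E[Y_t\mid\Hist_t])>u\big]\le e^{-2u^2/(s\ell^2)}$ for all $u>0$.
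For $s\le T$ and $u=\ell K/2$, this is at most $e^{-L}=1/(2T^2)$.
\end{itemize}

The proof uses two short lemmas, which are proved in Appendix~\ref{app:lemmas}.
The first says that the estimates are optimistic and accurate, and the second bounds the price.

\begin{lemma}\label{lem:estimates}
With probability at least $1-(T-1)/T^2$, for all $t\le T$,
\begin{equation}\label{eq:estimates}
0\le\estr_t-r(v_t)\le2\epsilon_t,\qquad 0\le c(v_t)-\estc_t\le4\epsilon_t .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:price}
For all $t\le T+1$, we have $0\le\lambda_t\le\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
D\coloneqq\big\lceil\Lambda(\Lambda\sqrt T+5K+1)\big\rceil\le\Lambda^2\sqrt T+6\Lambda K,\qquad s\coloneqq T-D .
\]
If $s\le0$, then $\Delta\ge T$ and there is nothing to prove.
So let $s\ge1$.
Unmarked sums run over $t=1,\dots,s$.

\paragraph{Step 1: concentration.}
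Define
\[
Z_t\coloneqq x_t\big(r_t-r(v_t)\big)+\big(r(v_t)-\lambda_tc(v_t)\big)^++\rho\lambda_t ,
\]
which lies in $[-1,3]$ by Lemma~\ref{lem:price}.
Since $x_t$ is determined by $(\Hist_t,v_t)$ and $p_t$ is independent of this pair, both $x_t(r_t-r(v_t))$ and $x_t(c_t-c(v_t))$ have mean zero given $\Hist_t$.
For every $\lambda\ge0$ and every $\pi$ feasible for $\opt(F_t)$, taking expectations over $v\sim F_t$,
\[
\E[\pi(v)r(v)]\le\E\big[\pi(v)(r(v)-\lambda c(v))\big]+\rho\lambda\le\E\big[(r(v)-\lambda c(v))^+\big]+\rho\lambda .
\]
As $\lambda_t$ is determined by $\Hist_t$ and $v_t$ is independent of $\Hist_t$, this gives $\E[Z_t\mid\Hist_t]\ge\opt(F_t)$.
By Azuma--Hoeffding, each of the inequalities
\begin{equation}\label{eq:azuma}
\sum x_tc_t\le\sum x_tc(v_t)+K,\qquad\sum Z_t\ge\sum\opt(F_t)-2K
\end{equation}
fails with probability at most $1/(2T^2)$.
So \eqref{eq:estimates} and \eqref{eq:azuma} all hold with probability at least $1-1/T$.
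We assume them from here on, and the remaining steps are deterministic.

\paragraph{Step 2: the widths of the entered rounds.}
Under either kind of feedback, entering adds a sample.
The entered rounds $t\ge2$ therefore have distinct sample sizes $n_t\ge1$, and
\begin{equation}\label{eq:count}
\sum x_t\epsilon_t\le\frac12+\sum_{n=1}^{T}\sqrt{\frac L{2n}}\le\frac12+\sqrt{\frac L2}\,\big(2\sqrt T-1\big)\le K .
\end{equation}

\paragraph{Step 3: the budget lasts for $s$ rounds.}
The price update gives
\[
x_t\estc_t-\rho\le\sqrt t\,(\lambda_{t+1}-\lambda_t)\le\sqrt t\,\lambda_{t+1}-\sqrt{t-1}\,\lambda_t .
\]
The right side sums to $\sqrt s\,\lambda_{s+1}\le\Lambda\sqrt T$.
With \eqref{eq:azuma}, \eqref{eq:estimates} and \eqref{eq:count}, we get
\[
\sum x_tc_t\le\sum x_t\estc_t+5K\le\rho s+\Lambda\sqrt T+5K\le B-1 ,
\]
where the last inequality is the choice of $D$.
Payments are nonnegative, so the stopping rule is not triggered in the first $s$ rounds.
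Rewards are nonnegative too, so $U\ge\sum x_tr_t$.

\paragraph{Step 4: the revenue of these rounds.}
Let $h_t\coloneqq x_tc(v_t)-\rho\in[-1,1]$.
Since $\estc_t\le c(v_t)$, the update gives $\lambda_{t+1}^2\le(\lambda_t+h_t/\sqrt t\,)^2$.
Multiply by $\sqrt t$, and use $\sqrt t-\sqrt{t-1}\le1/\sqrt t$ and $\lambda_t^2,h_t^2\le\Lambda^2$, to get
\[
\sqrt t\,\lambda_{t+1}^2-\sqrt{t-1}\,\lambda_t^2\le2\lambda_th_t+2\Lambda^2/\sqrt t .
\]
The left side sums to $\sqrt s\,\lambda_{s+1}^2\ge0$, so
\begin{equation}\label{eq:slack}
\sum\lambda_th_t\ge-2\Lambda^2\sqrt T .
\end{equation}
Next, \eqref{eq:estimates}, the rule for $x_t$ and the bound $2+4\lambda_t\le6\Lambda$ give
\begin{equation}\label{eq:greedy}
\big(r(v_t)-\lambda_tc(v_t)\big)^+\le(\estr_t-\lambda_t\estc_t)^+=x_t(\estr_t-\lambda_t\estc_t)
\le x_t\big(r(v_t)-\lambda_tc(v_t)\big)+6\Lambda x_t\epsilon_t .
\end{equation}
Substituting this into the definition of $Z_t$ yields $x_tr_t\ge Z_t+\lambda_th_t-6\Lambda x_t\epsilon_t$.
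Sum over $t\le s$ and apply \eqref{eq:azuma}, \eqref{eq:slack} and \eqref{eq:count}:
\[
U\ge\sum\opt(F_t)-2K-2\Lambda^2\sqrt T-6\Lambda K .
\]
The last $D$ rounds add at most $D\le\Lambda^2\sqrt T+6\Lambda K$ to the benchmark, which proves the first claim.
The second follows because $U\ge0$ and the benchmark is at most $T$.
\end{proof}

Inequality \eqref{eq:greedy} is the reason partial feedback needs no further work: the width $\epsilon_t$ appears only multiplied by $x_t$.
Working with $h_t$ in Step~4 also avoids the bound $|x_t\estc_t-\rho|\le1$ used for Lemma 4.4 of \citet{chen}.
That bound can fail in early rounds, when the confidence width exceeds $1$.

\subsection{Stochastic Values}

The next statement contains Theorems 4.1 and 4.9 of \citet{chen} and their corollaries.

\begin{corollary}
Let the values be i.i.d.
Under full or partial feedback, with probability at least $1-1/T$, OGD-CB satisfies
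\[
\Reg\le\Delta\le\Big(\frac{35}{\rho}+\frac4{\rho^2}\Big)\sqrt{T\ln T}.
\]
Moreover, $\E[\Reg]\le\Delta+1$.
\end{corollary}

\begin{proof}
Take $F_t=F$ in Theorem~\ref{thm:main}.
The bound on $\Delta$ uses $L\le3\ln T$ and $3\le4\sqrt{\ln T}$, both valid for $T\ge2$.
\end{proof}

\subsection{Adversarial Values}

The next statement contains Theorems 4.6 and 4.11 of \citet{chen}.

\begin{corollary}
Under full or partial feedback, for every $\bm v$ and $G$, OGD-CB satisfies
\[
\E[U-\rho\UH]\ge-\Delta-1 .
\]
In particular, it is asymptotically $\rho$-competitive, or $(\rho/\bar v)$-competitive in the original units.
\end{corollary}

\begin{proof}
Let $F_t$ be the point mass at $v_t$.
The constant policy $\pi\equiv\rho$ is feasible because $c\le1$, so $\opt(F_t)\ge\rho\,r(v_t)$.
Also $\E[\UH]\le\sum_{t=1}^T\E[r_t]=\sum_{t=1}^Tr(v_t)$.
Now apply Theorem~\ref{thm:main}, and note that $\Delta=o(T)$ does not depend on $\bm v$ or $G$.
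\end{proof}

\section{Concluding Remarks}

The four guarantees for OGD-CB are instances of one bound against the sum of the one-round fluid optima.
Its proof consists of concentration, a count of samples and two telescoping sums.
The feedback model enters only through two facts: every entered round is observed, and whether a round is observed is settled before its competing bid is drawn.
The factor $\sqrt{\log T}$ between the upper and lower regret bounds remains as in \citet{chen}.

\appendix

\section{Missing Proofs in Section~\ref{sec:bounds}}\label{app:bounds}

In this appendix, $x_t$ denotes the decision of an arbitrary strategy.

\subsection{Proof of Theorem~\ref{thm:lower}}

Here $r(1)=c(1)=\rho=1/2$, so $\OPT=T/2=B$.
Since $x_t$ is independent of $p_t$, we have $\E[x_tr_t]=\E[x_t]/2=\E[x_tc_t]$.
The total payment is at most both $B$ and $\sum_tp_t=B+S/6$, where $S$ is a sum of $T$ independent uniform signs.
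Hence
\[
\E[\Reg]=B-\E\Big[\sum_tx_tc_t\Big]\ge\frac{\E[(-S)^+]}6=\frac{\E|S|}{12}.
\]
H\"older's inequality gives $T=\E[S^2]\le(\E|S|)^{2/3}(\E[S^4])^{1/3}$, and $\E[S^4]\le3T^2$.
So $\E|S|\ge\sqrt{T/3}$, and the claim follows from $12\sqrt3<21$.\qed

\subsection{Proof of Theorem~\ref{thm:ratio}}

The instance is that of \citet{chen}, who follow \citet{bg}.
Fix an integer $m\ge1/\rho$, and then $\delta\in(0,1)$ so small that
\[
\kappa\coloneqq\mu-\rho(1+\delta)(1+m\delta)>0 .
\]
Let every competing bid be $p\coloneqq1/(1+\delta)$, and let $u_i\coloneqq p\,\delta^{m+1-i}$ for $1\le i\le m$.
Mark off $m$ consecutive blocks of $\lfloor T/m\rfloor$ rounds.
The sequence $\bm v^j$ has value $p+u_i\le1$ throughout block $i$ for each $i\le j$, and value $0$ afterwards.

Let $N_i$ be the expected number of rounds that the strategy enters in block $i$ of $\bm v^m$.
Each such entry costs $p$, so $\sum_iN_i\le B/p$, and $N_j\le B/(pm)$ for some $j$.
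On $\bm v^j$ the strategy behaves as on $\bm v^m$ up to the end of block $j$, and it earns nothing later.
Since $u_i\le\delta u_j$ for $i<j$, its expected revenue on $\bm v^j$ is
\[
\sum_{i\le j}N_iu_i\le u_j\,\frac Bp\Big(\frac1m+\delta\Big)=u_j\,\frac Tm\,(\mu-\kappa).
\]
Winning all of block $j$ costs at most $T/m\le B$, so $\UH\ge u_j(T/m-1)$.
For all $T\ge2m\mu/\kappa$, we conclude that
\[
\frac1T\,\E[U-\mu\UH]\le u_j\Big(\frac\mu T-\frac\kappa m\Big)\le-\frac{u_1\kappa}{2m}.
\]
The right side is negative and does not depend on $T$.\qed

\section{Missing Proofs in Section~\ref{sec:algorithm}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:estimates}}

For $t=1$, \eqref{eq:estimates} holds by the choice of $\estr_1$, $\estc_1$ and $\epsilon_1$.

For the later rounds we use the reward-stack construction \citep[Section~4.6]{lattimore}.
Draw $q_1,\dots,q_T$ and $q'_1,\dots,q'_T$ i.i.d.\ from $G$, independently of the values.
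Set $p_t=q_{n_t+1}$ if round $t$ is observed, and $p_t=q'_t$ otherwise.
Which case applies is determined by $(\Hist_t,v_t)$, and in both cases $p_t$ is a draw not used before.
So the values and bids have the required joint law, and the samples held in round $t$ are $q_1,\dots,q_{n_t}$.

Let $\widehat G_n$ be the empirical distribution function of $q_1,\dots,q_n$.
By the Dvoretzky--Kiefer--Wolfowitz inequality, the bound $\sup_u|\widehat G_n(u)-G(u)|\le\sqrt{L/(2n)}$ fails with probability at most $2e^{-L}=1/T^2$.
It therefore holds for all $1\le n\le T-1$ with probability at least $1-(T-1)/T^2$.
Now
\[
r(v)=\int_0^vG(u)\,\mathrm du,\qquad c(v)=vG(v)-r(v),
\]
and the two sample averages in Algorithm~\ref{alg} are the same expressions at $v=v_t$, with $\widehat G_{n_t}$ in place of $G$.
On the event above, they are within $\epsilon_tv_t$ of $r(v_t)$ and within $2\epsilon_tv_t$ of $c(v_t)$, respectively.
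Adding $\epsilon_tv_t$ to the first and subtracting $2\epsilon_tv_t$ from the second gives \eqref{eq:estimates}.\qed

\subsection{Proof of Lemma~\ref{lem:price}}

Nonnegativity is built into the update.
Since $(v-p)^++p\mathbf 1[v\ge p]\le1$, we have $\estr_t+\estc_t\le1$ in every round.
If $x_t=1$, then $\lambda_t\estc_t\le\estr_t\le1-\estc_t$.
Hence $x_t\estc_t\le1/(1+\lambda_t)$ whether or not the buyer enters.
So the price never rises by more than $1$ in a round, and it does not rise at all when $\lambda_t\ge\Lambda-1$.
Starting from $\lambda_1=0$, it never exceeds $\Lambda$.\qed

\end{document}
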